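\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\iness}{\mathrm{in}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
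\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\id}{id}

\title[Birational classification problem]{The birational classification problem for norm one tori and their torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we classify the norm one tori of finite Galois extensions of an arbitrary field, both up to birational equivalence and up to stable birational equivalence.
The stable class is determined by a subfield defined in terms of Sylow subgroups, and the dimension is the only further birational invariant.
We also classify the norm hypersurfaces $\N_{K/k}(x)=a$, with $K/k$ Galois, up to stable birational equivalence.
These results extend theorems of Amitsur (1955) and Endo--Miyata (1975).
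For the second classification, we prove that two torsors under tori are stably birational if and only if the tori are stably birational and each torsor admits a rational map to the other.
In addition, we show that stable birational equivalence of tori is decidable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field. All finite separable extensions of $k$ are taken inside one separable closure $k^{\sep}$.
Two varieties $X$ and $Y$ over $k$ are \emph{stably birational} if $X\times \A^{m}$ and $Y\times \A^{n}$ are birational over $k$ for some $m$ and $n$.
The rationality problem asks which members of a family of varieties are (stably) birational to an affine space.
The \emph{birational classification problem} asks which members are (stably) birational to each other.

We study the latter problem for the varieties
\begin{equation*}
X_{K,a}:=\{x\in \Res_{K/k}\G_{m}\mid \N_{K/k}(x)=a\},
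\end{equation*}
where $K/k$ is a finite Galois extension and $a\in k^{\times}$.
The variety $T_{K}:=X_{K,1}$ is the \emph{norm one torus} of $K/k$, and the \emph{norm hypersurface} $X_{K,a}$ is a torsor under it. Both have dimension $[K:k]-1$.

By a theorem of Voskresenskii, the stable birational class of a torus is encoded in the flabby class of its character group; see Proposition \ref{prop:vosk}.
Flabby classes have been compared explicitly in several cases.
Chistov \cite{Chistov1976} treated tori with cyclic splitting fields.
Kunyavskii \cite{Kunyavskii1990} studied tori of dimension $3$, and Hoshi--Yamasaki \cite{HoshiBC} obtained the stable birational classification in dimensions $3$ and $4$ with the aid of a computer.
For the tori $T_{K}$ of arbitrary dimension, the trivial class was determined by Endo--Miyata.

\begin{thm}[{\cite[Theorem 2.3]{Endo1975}}]\label{thm:em}
Let $K/k$ be a finite Galois extension with group $\Gamma$. Then $T_{K}$ is stably rational over $k$ if and only if all Sylow subgroups of $\Gamma$ are cyclic and $H^{4}(\Gamma,\Z)\cong \Z/(\#\Gamma)\Z$.
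\end{thm}

For norm hypersurfaces, the classical case is that of a cyclic extension $K/k$. Then $X_{K,a}$ is birational to the Severi--Brauer variety of the cyclic algebra defined by $K$ and $a$, and the following applies.

\begin{thm}[{\cite{Amitsur1955}; see also \cite{Roquette1964}}]\label{thm:ami}
The Severi--Brauer varieties of two central simple $k$-algebras are stably birational if and only if the algebras generate the same subgroup of $\Br(k)$.
\end{thm}

To our knowledge, neither the tori $T_{K}$ nor the hypersurfaces $X_{K,a}$ have been classified for general Galois groups. We do this below, with no restriction on the group or on the field $k$.

\subsection{Main theorems}

The classification is expressed by the following notion.

\begin{dfn}\label{dfn:ess}
Let $\Gamma$ be a finite group. A prime number $p$ is \emph{inessential} for $\Gamma$ if a Sylow $p$-subgroup $S$ of $\Gamma$ is cyclic and $(N_{\Gamma}(S):C_{\Gamma}(S))\leq 2$. Otherwise $p$ is \emph{essential}.
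We write $\Gamma^{\iness}$ for the largest normal subgroup of $\Gamma$ whose order is divisible only by inessential primes.
If $\Gamma=\Gal(K/k)$, then the fixed field of $\Gamma^{\iness}$ is denoted by $K^{\ess}$.
\end{dfn}

For example, $\Gamma^{\iness}$ is trivial if $\Gamma$ is a non-cyclic $p$-group, a non-abelian simple group, or a symmetric group of degree at least $4$. If $\Gamma$ is nilpotent, then $\Gamma^{\iness}$ is the product of its cyclic Sylow subgroups.

\begin{thm}\label{mth1}
Let $K$ and $K'$ be finite Galois extensions of $k$.
\begin{enumerate}
\item The tori $T_{K}$ and $T_{K'}$ are stably birational over $k$ if and only if $K^{\ess}=(K')^{\ess}$.
\item The tori $T_{K}$ and $T_{K'}$ are birational over $k$ if and only if $K^{\ess}=(K')^{\ess}$ and $[K:k]=[K':k]$.
\end{enumerate}
\end{thm}

The case $K'=k$ of (1) is a reformulation of Theorem \ref{thm:em}.
Our next theorem extends Theorem \ref{thm:ami} to torsors under arbitrary tori.

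\begin{thm}\label{mth2}
Let $E$ and $E'$ be torsors under $k$-tori $T$ and $T'$ respectively. Then the following are equivalent:
\begin{enumerate}
\item $E$ and $E'$ are stably birational over $k$;
\item $T$ and $T'$ are stably birational over $k$, and there exist rational maps $E\dashrightarrow E'$ and $E'\dashrightarrow E$ over $k$.
\end{enumerate}
\end{thm}

The rational maps in (2) are not required to be dominant.

For norm hypersurfaces, this criterion can be made explicit. If $k_{1}/k$ is a finite separable extension, put
\begin{equation*}
B_{K,a}(k_{1}):=\{(\chi,a)\in \Br(k_{1})\mid \chi\in \Hom(\Gal(Kk_{1}/k_{1}),\Q/\Z)\},
\end{equation*}
where $(\chi,a)$ is the class of the cyclic algebra defined by $\chi$ and $a$.

\begin{thm}\label{mth3}
Let $K$ and $K'$ be finite Galois extensions of $k$, and $a,a'\in k^{\times}$. Then $X_{K,a}$ and $X_{K',a'}$ are stably birational over $k$ if and only if all of the following hold:
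\begin{itemize}
\item[(a)] $K^{\ess}=(K')^{\ess}$;
\item[(b)] for every essential prime $p$ of $\Gal(K/k)$, the elements $a$ and $a'$ generate the same subgroup of
\begin{equation*}
\left(k^{\times}/\N_{K^{\ess}/k}((K^{\ess})^{\times})\right)\otimes_{\Z}\Z_{(p)};
\end{equation*}
\item[(c)] $B_{K,a}(k_{1})=B_{K',a'}(k_{1})$ for every intermediate field $k_{1}$ of $KK'/k$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
Keep the notation of Theorem \ref{mth3}.
\begin{enumerate}
\item The varieties $X_{K,a}$ and $X_{K,a'}$ are stably birational if and only if $a$ and $a'$ generate the same subgroup of $k^{\times}/\N_{K/k}(K^{\times})$.
\item Assume $K=K^{\ess}$ and $K'=(K')^{\ess}$. If $X_{K,a}$ and $X_{K',a'}$ are stably birational, then $K=K'$.
\end{enumerate}
\end{cor}

\begin{rem}
For torsors we treat only stable birational equivalence. We make no claim about birational equivalence of $X_{K,a}$ and $X_{K,a'}$ in Corollary \ref{cor:main} (1).
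\end{rem}

We sketch the proofs. The necessity in Theorem \ref{mth1} comes from the Tate cohomology of the two flabby classes with respect to a subgroup of prime order which fixes $K'$ but not $K$.
For the sufficiency, we remove normal subgroups of prime order from $\Gal(K/k)$ one at a time. The torsors that occur are killed by coprime integers. This reduces the problem to a cyclic or dihedral extension, where a theorem of Klyachko \cite{Klyachko1988} is available.
For Theorem \ref{mth2}, we attach to a torsor a flabby lattice with a cohomology class, as in the descent theory of Colliot-Th\'el\`ene--Sansuc \cite{ColliotThelene1987}. The two rational maps give an endomorphism of this lattice which matches the two classes and is invertible at the primes dividing the order of the splitting group. A theorem of Oliver \cite{Oliver1977} then turns it into an automorphism, after a permutation lattice is added.

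\subsection{Decidability for arbitrary tori}

Hoshi--Yamasaki \cite{Hoshi2017} gave an algorithm for the retract rationality of a torus. For stable rationality, they gave necessary conditions and procedures that search for the required isomorphism. The tools used for Theorem \ref{mth2} also yield a procedure that always terminates.

\begin{thm}\label{mth4}
There is an algorithm which, given a finite group $G$ and two $G$-lattices, decides whether the corresponding tori, split by a Galois extension with group $G$, are stably birational. In particular, stable rationality of tori is decidable.
\end{thm}

The proof separates the question into a local part and a class group part. This idea goes back to Dress \cite{Dress1975}, and was applied to rationality questions by Bessenrodt--Le Bruyn \cite{Bessenrodt1991}.

\begin{oftp}
Section \ref{sect:basic} collects the results on lattices, tori and class groups that we quote.
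Section \ref{sect:ess} contains three lemmas on inessential primes and Sylow subgroups.
Theorem \ref{mth1} is proved in Section \ref{sect:pf1} in four steps.
Theorems \ref{mth2}, \ref{mth3} and \ref{mth4} are proved in Sections \ref{sect:pf2}, \ref{sect:pf3} and \ref{sect:pf4} respectively.
\end{oftp}

\begin{nota}
Let $G$ be a finite group.
\begin{itemize}
\item $N_{G}(H)$ and $C_{G}(H)$ are the normalizer and the centralizer of a subgroup $H$.
\item A \emph{$G$-lattice} is a left $\Z[G]$-module which is free of finite rank over $\Z$. The character group of a torus $T$ is written $X^{*}(T)$.
\item Let $K/k$ be a finite Galois extension, and $k'/k$ a regular extension, such as the function field of a torsor under a torus. Then $Kk':=K\otimes_{k}k'$ is a field with $\Gal(Kk'/k')=\Gal(K/k)$. We put
\begin{equation*}
\cN_{K}(k'):=(k')^{\times}/\N_{Kk'/k'}((Kk')^{\times}).
\end{equation*}
This group is isomorphic to $H^{1}(k',T_{K})$, and $a\in k^{\times}$ corresponds to the torsor $X_{K,a}$.
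\end{itemize}
\end{nota}

\section{Basic facts on tori and lattices}\label{sect:basic}

A $G$-lattice is \emph{permutation} if it has a $G$-stable basis. It is \emph{flabby} if its Tate cohomology in degree $-1$ vanishes on every subgroup of $G$.
Two $G$-lattices are \emph{similar} if they become isomorphic after a permutation lattice is added to each.
Every $G$-lattice $M$ has a \emph{flabby resolution}, that is, an exact sequence
\begin{equation}\label{eq:flres}
0\rightarrow M\rightarrow P\rightarrow F\rightarrow 0
\end{equation}
with $P$ permutation and $F$ flabby. Moreover, $\Ext^{1}_{G}(F,P')=0$ for every flabby $F$ and every permutation $P'$. See \cite[\S 1]{ColliotThelene1977}.

\begin{prop}[{\cite[\S 4]{Voskresenskii1998}, \cite[\S 2]{ColliotThelene1977}}]\label{prop:vosk}
Let $T$ and $T'$ be $k$-tori split by a finite Galois extension with group $G$. Let $F$ and $F'$ be the last terms of flabby resolutions of $X^{*}(T)$ and $X^{*}(T')$. Then $T$ and $T'$ are stably birational if and only if $F$ and $F'$ are similar.
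\end{prop}

Let $\Gamma=\Gal(K/k)$. Then $X^{*}(T_{K})=J_{\Gamma}:=\Z[\Gamma]/\Z\sum_{\gamma\in\Gamma}\gamma$. Dualizing the beginning of a free resolution of $\Z$, we get an exact sequence of $\Gamma$-lattices
\begin{equation}\label{eq:four}
0\rightarrow \Z\rightarrow \Z[\Gamma]\rightarrow \Z[\Gamma]^{\oplus d}\rightarrow F_{\Gamma}\rightarrow 0,
\end{equation}
in which the middle map has image $J_{\Gamma}$.
We have $\widehat{H}^{-1}(H,F_{\Gamma})\cong H^{1}(H,\Z)=0$ for every subgroup $H$. Hence \eqref{eq:four} gives a flabby resolution of $J_{\Gamma}$. It remains one after inflation to a finite group that surjects onto $\Gamma$, because $\widehat{H}^{-1}(H,F_{\Gamma})$ is the torsion part of the $H$-coinvariants.

\begin{lem}\label{lem:split}
Let $T_{1}$ be a subtorus of a $k$-torus $T$.
\begin{enumerate}
\item If $H^{1}(k',T_{1})\rightarrow H^{1}(k',T)$ is injective for $k'=k(T/T_{1})$, then $T$ is birational to $T_{1}\times (T/T_{1})$.
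\item If $X^{*}(T_{1})$ is permutation, then every $T$-torsor $E$ is stably birational to $E/T_{1}$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the generic fiber of $T\rightarrow T/T_{1}$ is a $T_{1}$-torsor whose class lies in the kernel of the given map. Hence it is trivial. In (2), the generic fiber of $E\rightarrow E/T_{1}$ is trivial by Hilbert's Theorem 90, and $T_{1}$ is rational.
\end{proof}

\begin{prop}[{\cite{Klyachko1988}; see also \cite{Florence2017}}]\label{prop:kly}
Let $k$ be an infinite field, and $K_{1}$, $K_{2}$ finite separable extensions of $k$ of coprime degrees. Then the cokernel of
\begin{equation*}
\Res_{K_{1}/k}\G_{m}\times \Res_{K_{2}/k}\G_{m}\rightarrow \Res_{(K_{1}\otimes_{k}K_{2})/k}\G_{m}
\end{equation*}
is rational over $k$.
\end{prop}

The character group of this cokernel is $I_{1}\otimes_{\Z}I_{2}$, where $I_{i}$ is the kernel of the augmentation map of the permutation lattice attached to $K_{i}$.

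Finally, we recall some facts on projective lattices. Let $\Cl(\Z[G])$ be the projective class group of $\Z[G]$. It is finite, and it surjects onto the class group of a maximal order containing $\Z[G]$. The kernel is denoted by $D(\Z[G])$.

\begin{prop}\label{prop:oliver}
For a projective $G$-lattice $A$ of rank $m\cdot\#G$ over $\Z$, the following are equivalent:
\begin{enumerate}
\item the class of $A$ lies in $D(\Z[G])$;
\item $A\oplus M\cong \Z[G]^{\oplus m}\oplus M$ for some $G$-lattice $M$;
\item $A\oplus P\cong \Z[G]^{\oplus m}\oplus P$ for some permutation $G$-lattice $P$.
\end{enumerate}
\end{prop}

The equivalence of (1) and (2) is due to Endo--Miyata; see \cite[\S 49]{Curtis1987}. The equivalence with (3) is Oliver's theorem \cite[Theorem 5]{Oliver1977}; see also \cite[\S 2]{Endo2017}.

The next lemma is a form of Roiter's lemma in which one component of the isomorphism is recorded.

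\begin{lem}\label{lem:roiter}
Put $n:=\#G$. Let $u\colon M\rightarrow M'$ be an injection of $G$-lattices with finite cokernel $Z$ of order prime to $n$. Then there exist a homomorphism $v\colon \Z[G]^{\oplus m}\rightarrow M'$, a projective $G$-lattice $A\subset \Z[G]^{\oplus m}$ with quotient isomorphic to $Z$, and an isomorphism
\begin{equation*}
M\oplus \Z[G]^{\oplus m}\xrightarrow{\cong} M'\oplus A
\end{equation*}
whose composite with the projection to $M'$ is $(x,y)\mapsto u(x)+nv(y)$.
\end{lem}

\begin{proof}
Lift a surjection $\Z[G]^{\oplus m}\rightarrow Z$ to a map $v$ into $M'$. Since $nZ=Z$, the map $(u,nv)$ is surjective. As $u$ is injective, the kernel $A$ of $(u,nv)$ projects isomorphically onto a sublattice of $\Z[G]^{\oplus m}$ with quotient $Z$. Its index is prime to $n$, so $A$ is projective. Hence $\Ext^{1}_{G}(M',A)=H^{1}(G,\Hom_{\Z}(M',A))=0$, and $(u,nv)$ splits.
\end{proof}

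\section{Inessential primes}\label{sect:ess}

We use the following fact several times. If a Sylow $p$-subgroup $S\neq\{1\}$ of $\Gamma$ is cyclic, then $N_{\Gamma}(S)/C_{\Gamma}(S)$ has order prime to $p$, and hence acts faithfully on the subgroup of order $p$ of $S$.

\begin{lem}\label{lem:quot}
Let $N$ be a normal subgroup of $\Gamma$ contained in $\Gamma^{\iness}$. Then $\Gamma$ and $\Gamma/N$ have the same essential primes, and $(\Gamma/N)^{\iness}=\Gamma^{\iness}/N$.
\end{lem}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $\Gamma$, with image $\overline{S}$ in $\Gamma/N$. By the Frattini argument, $N_{\Gamma}(S)$ surjects onto $N_{\Gamma/N}(\overline{S})$. Hence a prime which is inessential for $\Gamma$ is inessential for $\Gamma/N$. If $p$ is essential for $\Gamma$, then $p\nmid \#N$. In this case $S\cong\overline{S}$, and the two normalizers induce the same group of automorphisms. Thus $p$ is essential for $\Gamma/N$. The second assertion follows from the first.
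\end{proof}

\begin{lem}\label{lem:struct}
Assume $\Gamma^{\iness}\neq\{1\}$. Then there exist an inessential prime $p$ and normal subgroups $C$ and $H$ of $\Gamma$ with the following properties, where $S$ is a Sylow $p$-subgroup of $\Gamma$:
\begin{itemize}
\item $\#C=p$ and $p\nmid\#H$;
\item either $\Gamma/H\cong S$, or $p$ is odd and $\Gamma/H$ is dihedral of order $2\cdot\#S$.
\end{itemize}
\end{lem}

\begin{proof}
The Sylow subgroups of $\Gamma^{\iness}$ are cyclic, so $\Gamma^{\iness}$ is solvable (\cite[Theorem 9.4.3]{Hall1959}). A minimal normal subgroup $C$ of $\Gamma$ contained in $\Gamma^{\iness}$ is therefore elementary abelian, and hence of prime order $p$. Note that $C\subset S$.

The normal subgroup $\Gamma^{+}:=C_{\Gamma}(C)$ contains $S$. By the fact recalled above, $N_{\Gamma}(S)\cap\Gamma^{+}=C_{\Gamma}(S)$. Burnside's transfer theorem gives a normal $p$-complement $H$ of $\Gamma^{+}$. It is characteristic in $\Gamma^{+}$, and hence normal in $\Gamma$. By the Frattini argument, $\Gamma/\Gamma^{+}\cong N_{\Gamma}(S)/C_{\Gamma}(S)$. If this group is trivial, then $\Gamma/H\cong S$. Otherwise it has order $2$, so $p$ is odd and its generator inverts $S$. Then $\Gamma/H$ is dihedral.
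\end{proof}

Transitive permutation modules of a $p$-group over $\F_{p}$ are indecomposable. By the Krull--Schmidt theorem, a direct summand of a permutation module of a $p$-group over $\F_{p}$ is again a permutation module.

\begin{lem}\label{lem:cyc}
Let $S$ be a Sylow $p$-subgroup of $\Gamma$. If $F_{\Gamma}/pF_{\Gamma}$ is a permutation $\F_{p}[S]$-module, then $S$ is cyclic.
\end{lem}

\begin{proof}
We may assume $S\neq\{1\}$. Let $r$ be the minimal number of generators of $S$. By \eqref{eq:four}, the module $F_{\Gamma}/pF_{\Gamma}$ is the direct sum of a free module and the Heller translate $\Omega^{-2}(\F_{p})$. The latter is indecomposable of dimension $1+(r-1)\#S$. By assumption it is a transitive permutation module, so its dimension is a power of $p$. Hence $r=1$.
\end{proof}

\section{Proof of Theorem \ref{mth1}}\label{sect:pf1}

Put $\Gamma:=\Gal(K/k)$ and $\Gamma':=\Gal(K'/k)$.

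\subsection{First step: Recovering the field $K^{\ess}$}

\begin{prop}\label{prop:nec}
If $T_{K}$ and $T_{K'}$ are stably birational, then $K^{\ess}=(K')^{\ess}$.
\end{prop}

\begin{proof}
Put $G:=\Gal(KK'/k)$ and $N':=\Gal(KK'/K')$. The projection $G\rightarrow\Gamma$ maps $N'$ isomorphically onto $\Gal(K/K\cap K')$. It suffices to show that every prime divisor $p$ of $\#N'$ is inessential for $\Gamma$. Indeed, Lemma \ref{lem:quot} then gives $K^{\ess}=(K\cap K')^{\ess}$, and the same holds for $K'$ by symmetry.

By Proposition \ref{prop:vosk}, there are finite $G$-sets $Y$ and $Y'$ and an isomorphism of $G$-lattices
\begin{equation}\label{eq:sim}
F_{\Gamma}\oplus \Z[Y]\cong F_{\Gamma'}\oplus \Z[Y'].
\end{equation}
Let $S$ be a Sylow $p$-subgroup of $G$. Its non-trivial normal subgroup $S\cap N'$ contains a subgroup $C$ of order $p$ which is central in $S$.
The group $C$ acts trivially on $F_{\Gamma'}$. It acts freely on $\Gamma$, so \eqref{eq:four} gives
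\begin{equation*}
\widehat{H}^{0}(C,F_{\Gamma})\cong H^{2}(C,\Z)\cong \Hom(C,\Q/\Z).
\end{equation*}
Applying $\widehat{H}^{0}(C,-)$ to \eqref{eq:sim}, we obtain an isomorphism of $\F_{p}[N_{G}(C)]$-modules
\begin{equation}\label{eq:tate}
\Hom(C,\Q/\Z)\oplus \F_{p}[Y^{C}]\cong (F_{\Gamma'}/pF_{\Gamma'})\oplus \F_{p}[(Y')^{C}].
\end{equation}

Restrict \eqref{eq:tate} to $S$. The left-hand side is a permutation module, and hence so is $F_{\Gamma'}/pF_{\Gamma'}$. By \eqref{eq:sim}, the same is true of $F_{\Gamma}/pF_{\Gamma}$. The action on the latter factors through the image $\overline{S}$ of $S$ in $\Gamma$, which is a Sylow $p$-subgroup. Thus $\overline{S}$ is cyclic by Lemma \ref{lem:cyc}.

Now let $\gamma\in N_{\Gamma}(\overline{S})$, and lift it to $g\in G$. The element $\gamma$ normalizes the image $\overline{C}$ of $C$. The subgroups $C$ and $gCg^{-1}$ of $N'$ therefore have the same image in $\Gamma$, and hence $g\in N_{G}(C)$. The element $g$ acts on $\Hom(C,\Q/\Z)$ by a scalar $c\in\F_{p}^{\times}$, and its prime-to-$p$ part $g'$ acts by the same scalar. The other three modules in \eqref{eq:tate} are reductions of lattices, so their Brauer characters take values in $\Z$. Evaluating Brauer characters at $g'$, we see that the root of unity lifting $c$ is an integer. Hence $c=\pm1$. Since $N_{\Gamma}(\overline{S})/C_{\Gamma}(\overline{S})$ acts faithfully on $\overline{C}$, its order is at most $2$.
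\end{proof}

\subsection{Second step: Splitting off a subtorus}

In the second and third steps, we assume $\Gamma^{\iness}\neq\{1\}$, and fix $p$, $C$, $H$ and $S$ as in Lemma \ref{lem:struct}. The inclusion $K^{C}\subset K$ gives a commutative diagram with exact rows
\begin{equation}\label{eq:diag}
\begin{array}{ccccccccc}
1&\rightarrow&T_{K^{C}}&\rightarrow&\Res_{K^{C}/k}\G_{m}&\rightarrow&\G_{m}&\rightarrow&1\\
&&\downarrow&&\downarrow&&\downarrow&&\\
1&\rightarrow&T_{K}&\rightarrow&\Res_{K/k}\G_{m}&\rightarrow&\G_{m}&\rightarrow&1.
\end{array}
\end{equation}
The first two vertical maps are closed immersions, and the third is the $p$-th power map. Put
\begin{equation*}
W:=T_{K}/T_{K^{C}},\quad V:=(\Res_{K/k}\G_{m})/(\Res_{K^{C}/k}\G_{m}).
\end{equation*}
The torus $V$ is rational, since it is the Weil restriction from $K^{C}$ to $k$ of an open subset of $\mathbb{P}^{p-1}$.

\begin{lem}\label{lem:step2}
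The torus $T_{K}$ is birational to $T_{K^{C}}\times W$.
\end{lem}

\begin{proof}
Put $k':=k(W)$. By \eqref{eq:diag} and Lemma \ref{lem:split} (1), it suffices to prove that
\begin{equation*}
\cN_{K^{C}}(k')\rightarrow \cN_{K}(k');\ b\mapsto b^{p}
\end{equation*}
is injective. Suppose that $b^{p}$ is a norm from $Kk'$ to $k'$. Then it is also a norm from $K^{C}k'$ to $k'$.

Put $k'':=K^{S}k'$, and let $\chi$ be a faithful character of the cyclic group $S=\Gal(Kk'/k'')$. A norm from $Kk'$ to $k'$ is also a norm from $Kk'$ to $k''$, as one sees by grouping the conjugates into cosets of $S$. Hence $(p\chi,b)=(\chi,b^{p})=0$ in $\Br(k'')$. The kernel of $p\chi$ is $C$, so $b$ is a norm from $K^{C}k'$ to $k''$. Therefore $b^{(\Gamma:S)}$ is a norm from $K^{C}k'$ to $k'$. Since $p$ and $(\Gamma:S)$ are coprime, $b$ is trivial in $\cN_{K^{C}}(k')$.
\end{proof}

\subsection{Third step: Rationality of the quotient}

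Put $K_{0}:=K^{H}$ and $\Gbar:=\Gamma/H$, and regard $C$ and $S$ as subgroups of $\Gbar$. Define $W_{0}$ and $V_{0}$ in the same way as $W$ and $V$, with $K_{0}$ in place of $K$. Then $V_{0}$ is rational. The snake lemma applied to \eqref{eq:diag} gives exact sequences of group schemes
\begin{equation}\label{eq:isog}
1\rightarrow \mu_{p}\rightarrow W_{0}\rightarrow V_{0}\rightarrow 1,\quad
1\rightarrow \mu_{p}\rightarrow W\rightarrow V\rightarrow 1.
\end{equation}

\begin{lem}\label{lem:w0}
The torus $W_{0}$ is rational.
\end{lem}

\begin{proof}
Let $\zeta$ be a complex root of unity of order $\#S$, and let a generator of $S$ act on $\cO:=\Z[\zeta]$ as multiplication by $\zeta$. The kernel of $\Z[S]\rightarrow\Z[S/C]$ is isomorphic to $\cO$. Hence
\begin{equation*}
X^{*}(V_{0})\cong \Lambda:=\Ind_{S}^{\Gbar}\cO.
\end{equation*}
By \eqref{eq:isog}, the lattice $X^{*}(W_{0})$ contains $\Lambda$, and the quotient is $\Z/p\Z$ with trivial action. On the other hand, the group
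\begin{equation*}
((\Lambda\otimes\Q)/\Lambda)^{\Gbar}\cong (\Q(\zeta)/\cO)^{S}=(1-\zeta)^{-1}\cO/\cO
\end{equation*}
has order $p$. Thus $X^{*}(W_{0})$ is the only overlattice of $\Lambda$ with this property.

\textbf{Case 1.~$\Gbar=S$.}
We have $X^{*}(W_{0})\cong(1-\zeta)^{-1}\cO\cong\cO$. Hence $W_{0}$ is isomorphic to the rational torus $V_{0}$.

\textbf{Case 2.~$\Gbar$ is dihedral.}
Here $p$ is odd, and $k$ is infinite. Let a reflection $\tau\in\Gbar$ act on $\cO$ by complex conjugation, and consider the homomorphism of $\Gbar$-lattices
\begin{equation*}
\Lambda\rightarrow \cO\oplus\cO;\ 1\otimes x+\tau\otimes y\mapsto (x+\overline{y},\,\zeta x+\zeta^{-1}\overline{y}).
\end{equation*}
It is $\cO$-linear in $(x,\overline{y})$, and its determinant $\zeta^{-1}-\zeta$ generates the ideal $(1-\zeta)$. Hence it is injective with cokernel of order $p$. The cokernel is a quotient of $(\cO/(1-\zeta))^{\oplus2}$, so $\Gbar$ acts trivially on it. By the uniqueness above, $X^{*}(W_{0})\cong\cO\oplus\cO$.

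Let $\Delta$ be the dihedral subgroup of order $2p$ generated by $C$ and $\tau$. Put $\zeta_{1}:=\zeta^{\#S/p}$ and $\cO_{1}:=\Z[\zeta_{1}]$. The natural map $\Ind_{\Delta}^{\Gbar}\cO_{1}\rightarrow\cO$ is a surjection of lattices of the same rank, and hence an isomorphism. Since Weil restriction preserves rationality, it remains to show that the torus over $K_{0}^{\Delta}$ with character group $\cO_{1}$ is rational.

Let $I_{1}$ and $I_{2}$ be the kernels of the augmentation maps of $\Z[\Delta/\langle\tau\rangle]$ and $\Z[\Delta/C]$. Then $I_{1}\cong(1-\zeta_{1})\cO_{1}$, and $I_{2}$ is the sign lattice. The element $\zeta_{1}-\zeta_{1}^{-1}$ generates the ideal $(1-\zeta_{1})\cO_{1}$ and is negated by $\tau$. Hence $\cO_{1}\cong I_{1}\otimes_{\Z}I_{2}$, and Proposition \ref{prop:kly} applies.
\end{proof}

\begin{prop}\label{prop:wrat}
The torus $W$ is rational.
\end{prop}

\begin{proof}
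Put $h:=\#H$. The inclusion $K_{0}\subset K$ induces a morphism from the first sequence of \eqref{eq:isog} to the second. On $\mu_{p}$ it is the $h$-th power map, which is an isomorphism. The map $V_{0}\rightarrow V$ is a closed immersion, because $K_{0}\cap K^{C}=K_{0}^{C}$. Therefore $W_{0}\rightarrow W$ is a closed immersion, and
\begin{equation*}
U:=W/W_{0}\cong V/V_{0}.
\end{equation*}

Put $k':=k(U)$. The norm from $K$ to $K_{0}$ induces homomorphisms $W\rightarrow W_{0}$ and $V\rightarrow V_{0}$, whose restrictions to $W_{0}$ and $V_{0}$ are the $h$-th power maps. Hence $h$ kills the kernels of
\begin{equation*}
H^{1}(k',W_{0})\rightarrow H^{1}(k',W),\quad H^{1}(k',V_{0})\rightarrow H^{1}(k',V).
\end{equation*}
On the other hand, $H^{1}(k',V_{0})$ is the relative Brauer group of the extension $K_{0}k'/K_{0}^{C}k'$ of degree $p$, so it is killed by $p$. By the flat cohomology sequence of \eqref{eq:isog}, the group $H^{1}(k',W_{0})$ is killed by $p^{2}$. As $p\nmid h$, both kernels are trivial.

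By Lemma \ref{lem:split} (1), $W$ is birational to $W_{0}\times U$, and $V$ is birational to $V_{0}\times U$. The tori $W_{0}$ and $V_{0}$ are rational and have the same dimension. Hence $W$ is birational to the rational torus $V$.
\end{proof}

\subsection{Final step: Induction on the degree}

\begin{proof}[Proof of Theorem \ref{mth1}]
We claim that $T_{K}$ is birational to $T_{K^{\ess}}\times\A^{r}$, where $r=[K:k]-[K^{\ess}:k]$. This is clear if $\Gamma^{\iness}=\{1\}$. Otherwise, by Lemma \ref{lem:step2} and Proposition \ref{prop:wrat}, the torus $T_{K}$ is birational to the product of $T_{K^{C}}$ and an affine space. We have $(K^{C})^{\ess}=K^{\ess}$ by Lemma \ref{lem:quot}. The claim follows by induction on $[K:k]$.

The claim gives the sufficiency in both (1) and (2). The necessity follows from Proposition \ref{prop:nec} and the equality $\dim T_{K}=[K:k]-1$.
\end{proof}

\section{Proof of Theorem \ref{mth2}}\label{sect:pf2}

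Fix a finite Galois extension $L/k$ with group $G$ which splits $T$ and $T'$. Put $M:=X^{*}(T)$ and $M':=X^{*}(T')$.

\subsection{Flabby pairs}

This subsection is a version, in terms of $G$-modules, of constructions in \cite{ColliotThelene1977} and \cite{ColliotThelene1987}.
The torsor $E$ becomes trivial over $L$, and its units form an exact sequence of $G$-modules
\begin{equation*}
1\rightarrow L^{\times}\rightarrow L[E]^{\times}\rightarrow M\rightarrow 0.
\end{equation*}
Let $\varepsilon\in\Ext^{1}_{G}(M,L^{\times})$ be its class. The assignment $E\mapsto\varepsilon$ is an isomorphism $H^{1}(k,T)\cong\Ext^{1}_{G}(M,L^{\times})$, functorial in $T$. We write $\varepsilon'$ for the class of $E'$.

For a flabby resolution \eqref{eq:flres} of $M$, the connecting map
\begin{equation*}
\partial\colon \Ext^{1}_{G}(M,L^{\times})\rightarrow \Ext^{2}_{G}(F,L^{\times})
\end{equation*}
is injective, because $\Ext^{1}_{G}(P,L^{\times})=0$ by Hilbert's Theorem 90.

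\begin{dfn}
We call $(F,\partial\varepsilon)$ a \emph{flabby pair} of $E$, or of $(M,\varepsilon)$.
\end{dfn}

If $(F,e)$ is a flabby pair of $E$ and $P_{0}$ is a permutation lattice, then $(F\oplus P_{0},(e,0))$ is also a flabby pair of $E$.

\begin{lem}\label{lem:func}
Let $f\colon M\rightarrow M_{1}$ be a homomorphism of $G$-lattices, and let $\varepsilon_{1}\in\Ext^{1}_{G}(M_{1},L^{\times})$ satisfy $f^{*}\varepsilon_{1}=\varepsilon$. Let $(F,e)$ and $(F_{1},e_{1})$ be flabby pairs of $(M,\varepsilon)$ and $(M_{1},\varepsilon_{1})$. Then $e=u^{*}e_{1}$ for some homomorphism $u\colon F\rightarrow F_{1}$.
\end{lem}

\begin{proof}
Let $P$ and $P_{1}$ be the middle terms of the two resolutions. Since $\Ext^{1}_{G}(F,P_{1})=0$, the map $f$ extends to $P\rightarrow P_{1}$. The induced map $u$ has the required property by the naturality of $\partial$.
\end{proof}

\begin{lem}\label{lem:ratmap}
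Let $(F,e)$ and $(F',e')$ be flabby pairs of $E$ and $E'$. If there is a rational map $E'\dashrightarrow E$, then $e=u^{*}e'$ for some homomorphism $u\colon F\rightarrow F'$.
\end{lem}

\begin{proof}
The rational map gives a $G$-homomorphism $L[E]^{\times}\rightarrow L(E')^{\times}$ which is the identity on $L^{\times}$. Choose a finite $G$-stable set $Y$ of prime divisors of $E'_{L}$ which supports the divisors of all functions in its image. Let $U_{1}\subset L(E')^{\times}$ be the group of functions whose divisors are supported on $Y$. Put $M_{1}:=U_{1}/L^{\times}$, and let $\varepsilon_{1}$ be the class of the extension $U_{1}$. Since $L[E']$ is a Laurent polynomial ring, it is factorial, and we have an exact sequence
\begin{equation*}
0\rightarrow M'\rightarrow M_{1}\rightarrow\Z[Y]\rightarrow0.
\end{equation*}
Both $\varepsilon$ and $\varepsilon'$ are pull-backs of $\varepsilon_{1}$.

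Take a flabby resolution $0\rightarrow M_{1}\rightarrow P_{1}\rightarrow F_{1}\rightarrow0$, and put $e_{1}:=\partial\varepsilon_{1}$. By Lemma \ref{lem:func}, $e$ is a pull-back of $e_{1}$. Now put $F_{2}:=P_{1}/M'$. The sequence
\begin{equation*}
0\rightarrow\Z[Y]\rightarrow F_{2}\xrightarrow{q}F_{1}\rightarrow0
\end{equation*}
has a section $s$, because $F_{1}$ is flabby. Hence $F_{2}$ is flabby, and $(F_{2},q^{*}e_{1})$ is a flabby pair of $E'$. By Lemma \ref{lem:func} applied to the identity of $M'$, the class $q^{*}e_{1}$ is a pull-back of $e'$. Therefore so are $e_{1}=s^{*}q^{*}e_{1}$ and $e$.
\end{proof}

\begin{lem}\label{lem:common}
If $E$ and $E'$ have isomorphic flabby pairs, then they are stably birational.
\end{lem}

\begin{proof}
Identify the two pairs with $(F,e)$, and let $P$ and $P'$ be the middle terms of the resolutions. Let $M''$ be the kernel of the sum map $P\oplus P'\rightarrow F$. It contains $M$ and $M'$, with quotients $P'$ and $P$ respectively.

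Since $e=\partial\varepsilon=\partial\varepsilon'$, the pull-back of $e$ to $P\oplus P'$ vanishes. Hence $e=\partial\varepsilon''$ for some $\varepsilon''\in\Ext^{1}_{G}(M'',L^{\times})$. By the naturality and injectivity of $\partial$, the class $\varepsilon''$ restricts to $\varepsilon$ on $M$ and to $\varepsilon'$ on $M'$. By Lemma \ref{lem:split} (2), the torsor with class $\varepsilon''$ is stably birational to both $E$ and $E'$.
\end{proof}

\subsection{Construction of an automorphism}

\begin{prop}\label{prop:auto}
Let $F$ be a $G$-lattice, and $e,e'\in\Ext^{2}_{G}(F,L^{\times})$. Assume that $e'=u^{*}e$ and $e=(u')^{*}e'$ for some $u,u'\in\End_{G}(F)$. Then there exist a permutation $G$-lattice $P$ and an automorphism $\varphi$ of $F\oplus P$ such that $\varphi^{*}(e,0)=(e',0)$.
\end{prop}

\begin{proof}
We may assume $n:=\#G>1$. The group $\Ext^{2}_{G}(F,L^{\times})=H^{2}(G,\Hom(F,L^{\times}))$ is killed by $n$. Hence it is a right module over the finite ring $R:=\End_{G}(F)/n\End_{G}(F)$. Let $\mathfrak{r}\subset R$ be the right ideal annihilating $e$. Since $1-uu'\in\mathfrak{r}$, we have $uR+\mathfrak{r}=R$. As $R$ is semilocal, the coset $u+\mathfrak{r}$ contains a unit (\cite[Lemma 6.4]{Bass1964}). We may therefore assume that $u$ is invertible modulo $n$. Then $u$ is injective, and its cokernel is finite of order prime to $n$.

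Lemma \ref{lem:roiter} gives a projective lattice $A$ and an isomorphism
\begin{equation*}
\psi\colon F\oplus\Z[G]^{\oplus m}\xrightarrow{\cong}F\oplus A
\end{equation*}
with $\psi^{*}(e,0)=(u^{*}e,nv^{*}e)=(e',0)$. In particular, $A$ satisfies condition (2) of Proposition \ref{prop:oliver}. Hence there exist a permutation lattice $P_{0}$ and an isomorphism
\begin{equation*}
\theta\colon A\oplus P_{0}\xrightarrow{\cong} P:=\Z[G]^{\oplus m}\oplus P_{0}.
\end{equation*}
Then $\varphi:=(\id_{F}\oplus\theta)\circ(\psi\oplus\id_{P_{0}})$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth2}]
(1) $\Rightarrow$ (2): The variety $E$ has a point over a purely transcendental extension of $k(E')$. If $k(E')$ is infinite, this point specializes to a $k(E')$-point. If $k(E')$ is finite, such a point exists by Lang's theorem. Hence there is a rational map $E'\dashrightarrow E$, and by symmetry there is one in the other direction.

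Over $k':=k(E\times E')$ both torsors are trivial, so $T_{k'}$ and $T'_{k'}$ are stably birational. Since $\Gal(Lk'/k')=G$, Proposition \ref{prop:vosk} shows that $T$ and $T'$ are stably birational over $k$.

(2) $\Rightarrow$ (1): By Proposition \ref{prop:vosk}, we may add permutation lattices and obtain flabby pairs $(F,e)$ and $(F,e')$ of $E$ and $E'$ with the same lattice $F$. By Lemma \ref{lem:ratmap}, they satisfy the assumption of Proposition \ref{prop:auto}. Hence $E$ and $E'$ have isomorphic flabby pairs, and Lemma \ref{lem:common} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{mth3}}\label{sect:pf3}

We first compute two kernels attached to the function field of $X_{K,a}$.

\begin{lem}\label{lem:kerN}
The kernel of $\cN_{K}(k)\rightarrow\cN_{K}(k(X_{K,a}))$ is generated by $a$.
\end{lem}

\begin{proof}
The kernel contains $a$ by the definition of $X_{K,a}$. Conversely, let $b$ be in the kernel. Then there is a rational map $X_{K,a}\dashrightarrow X_{K,b}$. Take $L=K$ and $G=\Gamma:=\Gal(K/k)$ in Section \ref{sect:pf2}, and let $(F_{\Gamma},e_{a})$ and $(F_{\Gamma},e_{b})$ be the flabby pairs given by \eqref{eq:four}. By Lemma \ref{lem:ratmap}, $e_{b}=u^{*}e_{a}$ for some $u\in\End_{\Gamma}(F_{\Gamma})$.

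The two middle terms of \eqref{eq:four} are free. Hence $u$ lifts to an endomorphism of this sequence, which acts on its first term by an integer $r$. For the same reason, the iterated connecting map
\begin{equation*}
\Hom_{\Gamma}(\Z,K^{\times})\rightarrow\Ext^{2}_{\Gamma}(F_{\Gamma},K^{\times})
\end{equation*}
is surjective. Thus $u^{*}$ is multiplication by $r$, and $e_{b}=re_{a}$. Since $\partial$ is injective, $b=a^{r}$ in $\cN_{K}(k)$.
\end{proof}

\begin{lem}\label{lem:kerBr}
For a finite separable extension $k_{1}/k$, the kernel of $\Br(k_{1})\rightarrow\Br(k_{1}(X_{K,a}))$ is $B_{K,a}(k_{1})$.
\end{lem}

\begin{proof}
Put $X:=X_{K,a}\otimes_{k}k_{1}$. Since $X$ is smooth, $\Br(X)$ injects into $\Br(k_{1}(X))$. The Picard group of $X$ over $k^{\sep}$ vanishes, so the Hochschild--Serre spectral sequence shows that $H^{2}(k_{1},k^{\sep}[X]^{\times})$ injects into $\Br(X)$. Hence the kernel in question is the image of the connecting map $H^{1}(k_{1},J_{\Gamma})\rightarrow\Br(k_{1})$ of
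\begin{equation*}
1\rightarrow(k^{\sep})^{\times}\rightarrow k^{\sep}[X]^{\times}\rightarrow J_{\Gamma}\rightarrow0.
\end{equation*}
This sequence is the push-out of $0\rightarrow\Z\rightarrow\Z[\Gamma]\rightarrow J_{\Gamma}\rightarrow0$ along $1\mapsto a$. By Shapiro's lemma, we have
\begin{equation*}
H^{1}(k_{1},J_{\Gamma})\cong\Ker(H^{2}(k_{1},\Z)\rightarrow H^{2}(Kk_{1},\Z))\cong\Hom(\Gal(Kk_{1}/k_{1}),\Q/\Z).
\end{equation*}
Under this identification, the connecting map sends $\chi$ to $(\chi,a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth3}]
Write $X:=X_{K,a}$ and $X':=X_{K',a'}$. By Theorems \ref{mth1} and \ref{mth2}, condition (a) is necessary, so we assume it. By the same theorems, it remains to show that (b) and (c) hold if and only if there are rational maps $X\dashrightarrow X'$ and $X'\dashrightarrow X$. Note that a rational map $X\dashrightarrow X'$ exists if and only if $a'$ is trivial in $\cN_{K'}(k(X))$.

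By (a) and Lemma \ref{lem:quot}, the groups $\Gamma=\Gal(K/k)$ and $\Gamma'=\Gal(K'/k)$ have the same essential primes. Let $p$ be one of them, and $k'/k$ a regular extension. The kernel of the natural surjection $\cN_{K}(k')\rightarrow\cN_{K^{\ess}}(k')$ is killed by $[K:K^{\ess}]$, which is prime to $p$. The same holds for $K'$. We obtain isomorphisms
\begin{equation}\label{eq:loc}
\cN_{K}(k')\otimes\Z_{(p)}\cong\cN_{K^{\ess}}(k')\otimes\Z_{(p)}\cong\cN_{K'}(k')\otimes\Z_{(p)},
\end{equation}
which are induced by the identity of $(k')^{\times}$.

Assume that both rational maps exist. Then $X$ and $X'$ are stably birational by Theorem \ref{mth2}. A purely transcendental extension induces an injection on Brauer groups, so (c) follows from Lemma \ref{lem:kerBr}. Let $p$ be essential. By \eqref{eq:loc}, the element $a'$ is trivial in $\cN_{K}(k(X))\otimes\Z_{(p)}$. By Lemma \ref{lem:kerN}, it is a power of $a$ in $\cN_{K}(k)\otimes\Z_{(p)}$. Using \eqref{eq:loc} for $k'=k$ and the symmetry between $X$ and $X'$, we obtain (b).

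Conversely, assume (b) and (c). By symmetry, it suffices to prove that $a'$ is trivial in $\cN_{K'}(k(X))\otimes\Z_{(p)}$ for every prime $p$.

\textbf{Case 1.~$p$ is essential.}
The element $a$ is trivial in $\cN_{K}(k(X))$. Hence the assertion follows from (b) and \eqref{eq:loc}.

\textbf{Case 2.~$p$ is inessential.}
Let $S'$ be a Sylow $p$-subgroup of $\Gamma'$, which is cyclic. Put $k_{1}:=(K')^{S'}$, and let $\chi'$ be a faithful character of $S'$. By (c), we have $(\chi',a')\in B_{K,a}(k_{1})$. By Lemma \ref{lem:kerBr}, this class vanishes over $k_{1}(X)$. Thus $a'$ is a norm from $K'(X)$ to $k_{1}(X)$, and $(a')^{[k_{1}:k]}$ is a norm from $K'(X)$ to $k(X)$. Since $[k_{1}:k]$ is prime to $p$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Assertion (1) follows from Theorem \ref{mth2} and Lemma \ref{lem:kerN}. Assertion (2) follows from condition (a) of Theorem \ref{mth3}.
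\end{proof}

\section{Proof of Theorem \ref{mth4}}\label{sect:pf4}

We may assume $n:=\#G>1$. Two $G$-lattices $M$ and $M'$ are \emph{locally isomorphic} if $M\otimes\Z_{p}\cong M'\otimes\Z_{p}$ for all primes $p$ dividing $n$. We use three known facts.
\begin{itemize}
\item[(A)] $M$ and $M'$ are locally isomorphic if and only if $M/n^{2}M\cong M'/n^{2}M'$ as $G$-modules (Maranda; see \cite[\S 30]{Curtis1981}).
\item[(B)] In that case, there is an injection $M\rightarrow M'$ with finite cokernel of order prime to $n$ (Roiter; see \cite[\S 31]{Curtis1981}).
\item[(C)] The finite group $\overline{\Cl}:=\Cl(\Z[G])/D(\Z[G])$ can be computed, and so can the class in $\overline{\Cl}$ of a given projective lattice. Indeed, reduced norms identify $\overline{\Cl}$ with a product of ray class groups of character fields; see \cite[\S 49]{Curtis1987} and \cite{Bley2009}.
\end{itemize}

Let $M$ and $M'$ be locally isomorphic. By (B) and Lemma \ref{lem:roiter}, we have
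\begin{equation*}
M\oplus\Z[G]^{\oplus m}\cong M'\oplus A
\end{equation*}
for some $m$ and some projective lattice $A$. Let $\delta(M,M')\in\overline{\Cl}$ be the class of $A$.

\begin{lem}\label{lem:delta}
The element $\delta(M,M')$ is well defined, computable, and additive with respect to direct sums. It vanishes if $M\cong M'$. If it vanishes, then $M$ and $M'$ are similar.
\end{lem}

\begin{proof}
Consider two choices $A_{1}$ and $A_{2}$. After adding free lattices, we may take the same $m$ for both, and then $M'\oplus A_{1}\cong M'\oplus A_{2}$. Add to both sides a projective lattice $A_{3}$ such that $A_{2}\oplus A_{3}$ is free. Proposition \ref{prop:oliver} shows that the class of $A_{1}\oplus A_{3}$ lies in $D(\Z[G])$. Hence $\delta(M,M')$ is well defined. The additivity and the vanishing for $M\cong M'$ follow at once.

An injection as in (B) can be found by enumerating integer matrices. It determines a lattice $A$ as in Lemma \ref{lem:roiter}, whose class is computable by (C). The last assertion is the implication (1) $\Rightarrow$ (3) of Proposition \ref{prop:oliver}.
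\end{proof}

\begin{proof}[Proof of Theorem \ref{mth4}]
A flabby resolution of a $G$-lattice $M$ can be computed by dualizing the surjection
\begin{equation*}
\bigoplus_{H\subset G}\Z[G/H]\otimes_{\Z}\Hom(M,\Z)^{H}\rightarrow\Hom(M,\Z);
\end{equation*}
see \cite[\S 1]{ColliotThelene1977}. By Proposition \ref{prop:vosk}, it therefore suffices to decide whether two given $G$-lattices $F$ and $F'$ are similar.

Let $H_{1},\ldots,H_{s}$ be the subgroups of $G$. For $b\in\Z^{s}$, put
\begin{equation*}
P^{+}(b):=\bigoplus_{b_{i}>0}\Z[G/H_{i}]^{\oplus b_{i}},\quad P^{-}(b):=P^{+}(-b).
\end{equation*}
Let $\mathcal{B}$ be the set of $b$ for which $F\oplus P^{+}(b)$ and $F'\oplus P^{-}(b)$ are locally isomorphic. Let $\mathcal{B}_{0}$ be the set of $b$ for which $P^{+}(b)$ and $P^{-}(b)$ are locally isomorphic.
By a finite search, we can decompose the reductions modulo $n^{2}$ of $F$, $F'$ and the $\Z[G/H_{i}]$ into indecomposable modules, and sort the summands by isomorphism class. By (A) and the Krull--Schmidt theorem, $\mathcal{B}$ is the set of integer solutions of an explicit system of linear equations, and $\mathcal{B}_{0}$ is that of the associated homogeneous system.

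For $b\in\mathcal{B}$ and $c\in\mathcal{B}_{0}$, put
\begin{equation*}
\delta(b):=\delta(F\oplus P^{+}(b),F'\oplus P^{-}(b)),\quad \delta_{0}(c):=\delta(P^{+}(c),P^{-}(c)).
\end{equation*}
By Lemma \ref{lem:delta}, adding the same lattice to both arguments does not change $\delta$. Hence $\delta_{0}$ is a homomorphism, and $\delta(b+c)=\delta(b)+\delta_{0}(c)$.

We claim that $F$ and $F'$ are similar if and only if $\delta(b)=0$ for some $b\in\mathcal{B}$. The sufficiency is part of Lemma \ref{lem:delta}. Conversely, a similarity can be written as
\begin{equation*}
F\oplus P^{+}(b)\oplus P_{0}\cong F'\oplus P^{-}(b)\oplus P_{0}
\end{equation*}
for some $b\in\Z^{s}$ and some permutation lattice $P_{0}$. Then $b\in\mathcal{B}$ by (A) and the Krull--Schmidt theorem, and $\delta(b)=0$ by Lemma \ref{lem:delta}.

The algorithm is now as follows. Solve the linear system. If $\mathcal{B}$ is empty, then $F$ and $F'$ are not similar. Otherwise, compute an element $b\in\mathcal{B}$ and a basis $c_{1},\ldots,c_{t}$ of $\mathcal{B}_{0}$. Then $F$ and $F'$ are similar if and only if $\delta(b)$ lies in the subgroup of the finite group $\overline{\Cl}$ generated by $\delta_{0}(c_{1}),\ldots,\delta_{0}(c_{t})$.
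\end{proof}

\end{document}
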